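# Which pole dark energy universes have gravitational waves in closed form?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the gravitational-wave equation of a flat FRW universe with pole dark energy can be solved by quadratures over a band of wave numbers. For any mixture of fluids with constant equations of state, this happens exactly for one infinite family and two exceptional ones, and we construct the waves in each case. With dust, the solvable dark energies are $w=-1$, $-2/3$ and $-1/3$. We then treat the full field equation, with a pole of any order and a power law or exponential potential. Apart from the non-accelerating scaling solutions in dust or radiation, no background that starts from a big bang is solvable, even if the background itself is regarded as known. The same obstruction holds for a large class of thawing potentials.

## I. Introduction

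Primordial gravitational waves carry a record of cosmic expansion, because their linear evolution depends only on the scale factor [1]. An exact transfer function expresses this record for all wavelengths at once, but few are known.

For a single fluid the modes are Bessel functions, and for dust or radiation they are elementary [2]. The discovery of cosmic acceleration [3] made mixtures important. Sasaki and Suzuki [4] solved the case of dust with a cosmological constant in elliptic functions. Bianchi, Dibitetto and Morales [5] sorted the equations for mixtures of the standard components by their singular points. Differential Galois theory has been applied to density perturbations [6], and KdV theory to graviton production [7]. We know of no classification of the backgrounds whose tensor modes are solvable by quadratures.

Pole dark energy [8, 9] is a scalar field whose kinetic term has a pole of order $p$. Shababi, Maity, Rudra and Debnath [10] studied its gravitational waves under an ansatz that makes the equation of state constant. They found no analytic solution and plotted the waves numerically for one set of parameters. They also considered power law and exponential potentials, but did not obtain the waves for them.

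Here we settle the question of solvability in both settings. Theorem 1 lists all solvable fluid mixtures, for any number of components. Theorem 2 removes the ansatz and covers both potentials and every pole order. Theorem 3 extends the obstruction to general thawing potentials.

Several tools are classical. The link between quadratures and finite-gap potentials is due to Drach [11] and was developed in Refs. [12, 13]. The explicit solutions use Hermite's product method, as in Ref. [4]. The infinite family leads to Darboux's elliptic potentials [14], and we claim no priority for individual members of our list. What is new is the completeness of the list, together with Theorems 2 and 3.

Section II sets up the equations and a necessary condition for solvability. Section III applies it to pole dark energy, and Section IV concludes.

## II. Background and wave equations in a flat FRW universe

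We take $8\pi G=c=1$, $a_0=1$ and

$$ds^2=-dt^2+a^2d\mathbf x^2=a^2(-d\tau^2+d\mathbf x^2).$$

A prime denotes $d/d\tau$, and $\mathcal H=a'/a=aH$. Each fluid is separately conserved and has positive density and constant $\omega_j=p_j/\rho_j$. The $\omega_j$ are distinct. We write

$$q_j=\tfrac12(1+3\omega_j),\qquad Z_j=a^2\rho_j=\rho_{j0}\,a^{-2q_j}.\tag{1}$$

A tensor mode of comoving wave number $\xi$ obeys Eq. (7) of Ref. [10],

$$\ddot\eta-\frac{\dot a}{a}\dot\eta+\Big(\frac{\xi^2}{a^2}-2\frac{\ddot a}{a}\Big)\eta=0,\tag{2}$$

where $\eta=a^2h$ and $h$ is the strain. Its redshift form is

$$\eta_{zz}-a^2\Big(\frac{\ddot a}{\dot a^2}-\frac3a\Big)\eta_z+\frac{a^4}{\dot a^2}\Big(\frac{\xi^2}{a^2}-2\frac{\ddot a}{a}\Big)\eta=0 .$$

This differs from Eq. (8) of Ref. [10] in both coefficients, so we start from Eq. (2). With $\mu=\eta/a$ it becomes

$$\mu''+(E-U)\mu=0,\qquad E=\xi^2,\qquad U=\frac{a''}{a}=\mathcal H'+\mathcal H^2.\tag{3}$$

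Let $K$ be a differential field of functions meromorphic in a disc about some real time. We take it to be generated over $\mathbb C$ by $\tau$, $a$ and at most countably many other functions, all independent of $\xi$. A function is *Liouvillian* over $K$ if it is built from $K$ by finitely many algebraic operations, integrations and exponentiations.

**Definition.** A background is *solvable* if, for some such $K$, Eq. (3) has a nonzero Liouvillian solution for uncountably many $\xi$.

The field $K$ may contain $t(\tau)$, the scalar field and any fixed special functions. Thus an inability to integrate the background is no obstacle, and the choice of time variable is irrelevant. Any formula by quadratures that holds on an interval of $\xi$ makes the background solvable.

Define

$$\mathcal LF=F'''+4(E-U)F'-2U'F .\tag{4}$$

If $F\ne0$ and $\mathcal LF=0$, then

$$W^2=\tfrac12FF''-\tfrac14F'^2+(E-U)F^2\tag{5}$$

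is constant, since its derivative is $\frac12F\mathcal LF$. Substitution shows that Eq. (3) is then solved by

$$\mu_\pm=\sqrt F\,\exp\Big(\pm iW\int\frac{d\tau}{F}\Big).\tag{6}$$

For $W=0$ a second solution is $\sqrt F\int d\tau/F$.

The converse is Drach's principle [11, 12]. We prove it in the form that our definition requires.

**Lemma 1.** *If the background is solvable, there is a monic polynomial $F$ in $E$, with coefficients holomorphic in some disc, such that $\mathcal LF=0$ identically in $E$.*

*Proof.* Let $K_0$ be the countable differential field generated over $\mathbb Q(i)$ by the generators of $K$. Only countably many complex numbers are algebraic over $K_0$. We can therefore choose $\xi$ transcendental over $K_0$ for which a Liouvillian solution exists. By Picard–Vessiot theory [15], the Riccati equation

$$y'+y^2=U-\xi^2\tag{7}$$

then has a solution $y$ algebraic over $K$.

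The minimal polynomial of $y$ involves finitely many complex constants. Hence $y$ is algebraic over $K_1(\xi)$, where $K_1=K_0(c_1,\dots,c_r)$ and the constants $\xi,c_1,\dots,c_r$ are algebraically independent over $K_0$. We may now treat $\xi$ as an indeterminate over $K_1$.

Embed the algebraic closure of $K_1(\xi)$ in the field of Puiseux series in $1/\xi$ over $\overline{K_1}$. The derivation acts termwise and cannot raise the degree in $\xi$. Every solution of (7) therefore begins with $\pm i\xi$. The difference $\delta$ of two solutions satisfies $\delta'=-(y_1+y_2)\delta$. If their leading terms agree, comparison of degrees gives $\delta=0$. So there are at most two solutions.

The solution $y$ has odd degree, so it does not lie in $K_1(E)$. Its conjugates over $K_1(E)$ also solve (7). There are thus exactly two solutions $y_\pm$, and the Galois group permutes them. It follows that $R=(y_+-y_-)^{-1}$ has $R^2\in K_1(E)$, with leading term $-1/(4E)$. Equation (7) gives $y_\pm=(R'\pm1)/(2R)$ and

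$$2RR''-R'^2+4(E-U)R^2=-1.\tag{8}$$

Factor $R^2=-\frac14\prod_j(E-\beta_j)^{2s_j}$, with distinct $\beta_j\in\overline{K_1}$ and nonzero integers $2s_j$. Suppose $\beta_j'\neq0$. At $E=\beta_j$, the left side of (8) has order at least $2s_j-2$. The coefficient at that order is a nonzero multiple of $s_j(s_j-2)$. The left side would have a pole if $s_j<1$ and a zero if $s_j>1$, so $s_j=1$.

Consequently $R$ is a $\tau$-independent multiple of $F=\prod_{\beta_j'\ne0}(E-\beta_j)$. Differentiating (8) gives $\mathcal LF=0$. The coefficients of $F$ are algebraic over $K_1$, so they are holomorphic in a smaller disc. ∎

The conclusion of Lemma 1 says that $U$ solves a stationary KdV equation. We use three published facts about such potentials.

1. $U$ extends to a meromorphic function on $\mathbb C$ (Ref. [16], Theorem 6.10).
2. For every $E$, all solutions of Eq. (3) are meromorphic on $\mathbb C$ (Ref. [17], Theorem 1).
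3. Property 2 forces the local expansion (9) below [18].

Since $a$ solves Eq. (3) at $E=0$, we obtain the following test.

**Lemma 2.** *If the background is solvable, then $a$ is meromorphic on $\mathbb C$. At every point $\tau_*$, with $s=\tau-\tau_*$, there is an integer $\ell\ge0$ such that*

$$U=\frac{\ell(\ell+1)}{s^2}+\sum_{j\ge0}u_js^j,\qquad u_1=u_3=\dots=u_{2\ell-1}=0.\tag{9}$$

At a zero of $a$ of order $m$ we have $\ell=m-1$, and at a pole of order $\bar m$ we have $\ell=\bar m$. Because $U$ has no residue, $\mathcal H$ has no constant term at these points:

$$\mathcal H=\frac ms+O(s)\qquad\text{or}\qquad \mathcal H=-\frac{\bar m}{s}+O(s).\tag{10}$$

## III. Gravitational waves for the pole dark energy model

The Lagrangian is [8]

$$L_\sigma=-\frac{k}{2\sigma^p}(\partial\sigma)^2-V(\sigma),\qquad k>0,\quad p>0,\quad 0<\sigma<\infty .$$

The canonical field is $\phi=2\sqrt k\,\sigma^{(2-p)/2}/|2-p|$ for $p\ne2$, and $\phi=\pm\sqrt k\ln\sigma$ for $p=2$. Put $X=a^2V$ and $Y=\phi'^2$. The field equations are

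$$3\mathcal H^2=X+\tfrac12Y+\sum_jZ_j,\tag{11}$$

$$Y=2(\mathcal H^2-\mathcal H')-\sum_j(1+\omega_j)Z_j,\qquad X=2\mathcal H^2+\mathcal H'-\tfrac12\sum_j(1-\omega_j)Z_j,\tag{12}$$

$$(a^2\phi')'=-a^4V_\phi .\tag{13}$$

With one fluid, they imply

$$\mathcal H'=-q\mathcal H^2+\tfrac12(1+\omega)X-\tfrac14(1-\omega)Y.\tag{14}$$

### A. Constant equation of state

The ansatz $V=\frac12v_0\dot\phi^2$ of Ref. [10] turns the field into a fluid with $w=(1-v_0)/(1+v_0)$. The background is then a special case of

$$\mathcal H^2=\sum_{j=1}^JA_ja^{-2q_j},\qquad A_j>0,\qquad q_1>\dots>q_J .\tag{15}$$

In this subsection the $q_j$ are arbitrary real numbers.

**Theorem 1.** *The background (15) is solvable if and only if all its equations of state belong to one of the following sets.*

| Family | $\omega_j$ | $q_j$ |
|---|---|---|
| I ($m=1,2,\dots$) | $-\frac13+\frac2{3m},\ -\frac13,\ -\frac13-\frac2{3m}$ | $\frac1m,\ 0,\ -\frac1m$ |
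| II | $0,\ -\frac13,\ -1$ | $\frac12,\ 0,\ -1$ |
| III | $\frac13,\ -\frac13,\ -\frac23$ | $1,\ 0,\ -\frac12$ |

*In these cases Eq. (6) solves the wave equation for every $\xi$, with $F$ a finite sum of powers of $a$.*

*Proof of necessity.* Suppose $q_1>0$. Then $a$ vanishes at a finite time as $s^{1/q_1}$, so Lemma 2 makes $m=1/q_1$ an integer. The function $b=a^{1/m}$ is a local holomorphic coordinate, and

$$m^2b'^2=\sum_jA_jb^{d_j},\qquad d_j=2-2mq_j\ge0 .$$

The left side is holomorphic in $b$, so every $d_j$ is an integer.

Let $d$ be the least odd $d_j$, if there is one. Integrating and inverting shows that the lowest even power in $b(s)$ is $s^{d+1}$. The lowest even term of $\mathcal H=mb'/b$ is therefore $cs^{d-1}$ with $c\ne0$. The lowest odd term of $U$ is then $c(d-1+2m)s^{d-2}$. Equation (9) with $\ell=m-1$ requires $d\ge2m+1$. Hence

$$d_j=2-2mq_j\ \text{ is an integer, and is even or at least }2m+1.\tag{16}$$

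If $q_J<0$, then $a$ has a pole at a finite time, of integer order $\bar m=-1/q_J$. Repeat the argument with $b=a^{-1/\bar m}$, for which the exponents are $e_j=2+2\bar mq_j$. The least odd exponent $e$ contributes $c(e-1-2\bar m)s^{e-2}$ to $U$. Equation (9) with $\ell=\bar m$ excludes $e<2\bar m+1$. Hence

$$e_j=2+2\bar mq_j\ \text{ is an integer, and is even or at least }2\bar m+1.\tag{17}$$

If $q_1>0$ and all $q_j\ge0$, then $0\le d_j\le2$, and (16) leaves $q_j\in\{1/m,0\}$. The case with all $q_j\le0$ is symmetric. These cases, and a single fluid with $q=0$, lie in family I.

If $q_1>0>q_J$, both $d_J=2+2m/\bar m$ and $e_1=2+2\bar m/m$ are integers. Since $(2m/\bar m)(2\bar m/m)=4$, there are three possibilities.

- If $m=\bar m$, then $d_j+e_j=4$ and neither can equal 1. So $d_j\in\{0,2,4\}$, which is family I.
- If $m=2\bar m$, then $e_1=3$, and (17) forces $\bar m=1$. So $e_j\in\{0,2,3\}$, which is family II.
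- If $\bar m=2m$, then $d_J=3$, and (16) forces $m=1$. So $d_j\in\{0,2,3\}$, which is family III.

*Proof of sufficiency.* Equation (15) gives $\mathcal H'=-\sum q_jA_ja^{-2q_j}$ and $U=\sum(1-q_j)A_ja^{-2q_j}$. Direct differentiation then yields

$$\mathcal H^{-1}\mathcal L\,a^\alpha=a^\alpha\Big[4E\alpha+(\alpha-2)\sum_jA_j(\alpha-q_j)(\alpha+2-2q_j)\,a^{-2q_j}\Big].\tag{18}$$

For family I write $\mathcal H^2=A/x+C+Bx$ with $x=a^{2/m}$, allowing coefficients to vanish. Then

$$\mathcal H^{-1}\mathcal L\,x^i=l_ix^{i-1}+D_ix^i+r_ix^{i+1},$$

where

$$l_i=\frac{4A}{m^3}(i-m)(2i-1)(i+m-1),\qquad r_i=\frac{4B}{m^3}(i-m)(2i+1)(i+m+1),$$

$$D_i=\frac{8i}{m}\Big[E+C\Big(\frac{i^2}{m^2}-1\Big)\Big].$$

Since $l_{1-m}=r_m=0$, the span of $x^{1-m},\dots,x^m$ is invariant. Since $l_m=0$ as well, the determinant on this span is $D_m\det T$, where $T$ is the tridiagonal block with $|i|\le m-1$.

The number $\det T$ depends only on the $D_i$ and on the products

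$$r_il_{i+1}=\frac{16AB}{m^6}(2i+1)^2(i^2-m^2)\big((i+1)^2-m^2\big).$$

Reversing the order of the basis negates the diagonal and preserves these products. As $T$ has odd size, $\det T=-\det T=0$. So for every $E$ there is a nonzero $F=\sum_{i=1-m}^mf_ix^i$ with $\mathcal LF=0$. When $B\neq0$, its coefficients follow from

$$r_{i-1}f_{i-1}+D_if_i+l_{i+1}f_{i+1}=0,\qquad f_m=1,\quad f_{m+1}=0 .\tag{19}$$

For the other two families, Eq. (18) verifies directly that

$$\text{II:}\quad \mathcal H^2=\frac Aa+C+Ba^2,\qquad F=1+\frac{A}{(4E-3C)a}+\frac{Ba^2}{E},\tag{20}$$

$$\text{III:}\quad \mathcal H^2=\frac A{a^2}+C+Ba,\qquad F=1+\frac{3Ba}{4E-3C}+\frac{9B^2a^2}{4E(4E-3C)}.\tag{21}$$

Where a denominator vanishes, take the leading Laurent coefficient in $E$. ∎

For dust and one dark energy component, the solvable cases are therefore $w=-1/3$, $-2/3$ and $-1$. They correspond to $v_0=2$, $v_0=5$ and the limit $v_0\to\infty$. The value $v_0=1.5$ used in Ref. [10] is not on the list. Their choice $\omega_m=0.001$ is unsolvable for every $v_0$. Every mixture that contains both radiation and dust is also unsolvable.

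The accelerating case $v_0=5$ is family I with $m=2$. Put $A=H_0^2\Omega_{m0}$ and $B=H_0^2\Omega_{c0}$, where $\Omega_{c0}$ is the present dark energy fraction. Equations (19) and (5) give, after normalization,

$$F=1+\frac{A}{4\xi^2a}+\frac{3Ba}{4\xi^2}+\frac{9B^2a^2}{16\xi^4},\qquad W^2=\xi^2-\frac{7AB}{8\xi^2}+\frac{81A^2B^2}{256\,\xi^6}.\tag{22}$$

Both are positive for all $\xi>0$. The mode with $h\to1$ at the big bang is

$$\eta(z)=\frac{3A}{4\xi W}\,\frac{\sqrt{F(z)}}{1+z}\,\sin\Big(W\int_z^\infty\frac{d\tilde z}{H(\tilde z)F(\tilde z)}\Big).\tag{23}$$

The envelope of $\eta$ is proportional to $a\sqrt F$ and increases, in line with the trend reported in Ref. [10]. That growth comes from the factor $a^2$ in $\eta=a^2h$. The envelope of the strain decreases monotonically to $9AB/(16\xi^3W)$.

This background is an exact pole model with a potential of the known hyperbolic type [19]. From $\dot\phi^2=\rho_\phi/3$ and $V=5\rho_\phi/6$ we find $\sinh\phi=\sqrt{B/A}\,a$. With $p=2$, $k=1$ and $\sigma=e^{-\phi}$, the potential is

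$$V=5B^{3/2}A^{-1/2}\,\frac{\sigma}{1-\sigma^2}.\tag{24}$$

### B. The full field equation

We now drop the ansatz. We assume finitely many fluids, at least one, with $0\le\omega_j<1$. We consider expanding solutions that extend back to $a=0$, with the field inside its range for $a>0$. Since $q_j\ge\frac12$, Eq. (11) makes the conformal age finite. We place the big bang at $\tau=0$.

**Theorem 2.** *Let $p>0$ and $V_0>0$. Let $V=V_0\sigma^n$ with $n\ne0$, or $V=V_0e^{-\lambda\sigma}$ with $\lambda\ne0$. The background is solvable if and only if all of the following hold:*

- *the potential is the power law and $p=2$;*
- *there is a single fluid, and it is dust or radiation;*
- *the solution is the scaling solution, with constant $\Omega_\phi=3(1+\omega)k/n^2<1$.*

The scaling solutions have $a\propto\tau^2$ or $a\propto\tau$, so they are solvable by Theorem 1. It remains to exclude all others. Part of the argument applies to general potentials.

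**Theorem 3.** *Let $V(\phi)$ be positive and real analytic. Suppose that $\phi$ tends at the big bang to a value $\phi_i$ such that $V$ is defined on $[\phi_i,\infty)$ and $V_\phi>0$ there. Then the background is not solvable.*

By reflecting $\phi$, the same holds when the potential rises towards $-\infty$. We begin with the behaviour at the big bang.

**Lemma 3.** *If $V>0$ and the background is solvable, one of two alternatives holds as $\tau\to0$.*

*(i) $|\phi|\to\infty$, and $(V_\phi/V)^2$ has a finite nonzero limit. If $(V_\phi/V)^2$ is constant, the background is the scaling solution in dust or radiation.*

*(ii) $\phi'$ is bounded, and there is a single fluid, with $q=1/m$ and $m\in\{1,2\}$. Moreover $X$, $Y$, $Z$ and $V$ extend to meromorphic functions of $\tau$ on $\mathbb C$.*

*Proof.* By Lemma 2, $a$ has a zero of some integer order $m$. The inequality $Z_j\le3\mathcal H^2$ gives $q_j\le1/m$. So either $m=2$ and the only fluid is dust, or $m=1$.

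The fraction $\Omega_\phi=1-\sum Z_j/(3\mathcal H^2)$ has a limit $\Omega\in[0,1]$. A fluid with $q_j=1/m$, if present, has $Z_j=3m^2(1-\Omega)/\tau^2+O(1)$. Equations (10) and (12) give

$$Y=\frac{2m(m+1)\Omega}{\tau^2}-{\sum_j}'(1+\omega_j)Z_j+O(1),$$

$$X=\frac{m(2m-1)\Omega}{\tau^2}-\tfrac12{\sum_j}'(1-\omega_j)Z_j+O(1).\tag{25}$$

The primed sums run over fluids with $q_j<1/m$. These occur only for $m=1$, and their $Z_j$ diverge as $\tau^{-2q_j}$ with $1\le2q_j<2$. All terms are powers of $\tau$ times holomorphic functions, so the expansions may be differentiated.

If $\Omega=0$, the condition $Y\ge0$ forces the primed sums to be empty, and $Y$ is bounded. Then $Z=\rho_{m0}a^{-2/m}$ is meromorphic, because $2/m$ is an integer. Equation (12) shows that $X$, $Y$ and $V=X/a^2$ are meromorphic too. This is (ii).

If $\Omega>0$, the field diverges logarithmically, and

$$\Big(\frac{V_\phi}{V}\Big)^2=\frac{(X'/X-2\mathcal H)^2}{Y}\longrightarrow\frac{2(m+1)}{m\Omega}.\tag{26}$$

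Suppose this quantity is constant. If the primed sums were nonempty, let $q_*$ be the largest $q_j$ in them and put $\epsilon=2-2q_*\in(0,1]$. Then

$$Y=\frac{4\Omega}{\tau^2}\big(1-c_1\tau^\epsilon+o(\tau^\epsilon)\big),\qquad X=\frac{\Omega}{\tau^2}\big(1-c_2\tau^\epsilon+o(\tau^\epsilon)\big),$$

with $c_1,c_2>0$. This gives

$$\Big(\frac{V_\phi}{V}\Big)^2=\frac4\Omega\Big[1+\big(c_1+\tfrac12\epsilon c_2\big)\tau^\epsilon+o(\tau^\epsilon)\Big],$$

which is not constant.

So there is one fluid, with $q=1/m$, and $\Omega<1$. The potential is $V\propto e^{-\nu\phi}$, where we choose $\nu>0$, and Eq. (26) gives $\nu^2=3(1+\omega)/\Omega$. By (25), the variables $\phi'/(\sqrt6\,\mathcal H)$ and $\sqrt{X/3}/\mathcal H$ tend, as $\ln a\to-\infty$, to the scaling fixed point of their autonomous system. For $\nu^2>3(1+\omega)$ and $0\le\omega<1$, this point is a hyperbolic sink [20]. The only orbit that tends to a sink backwards in time is the fixed point itself. ∎

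*Proof of Theorem 3.* Suppose the background is solvable. Since $\phi$ has a finite limit, alternative (ii) holds. We will find a point in the complex time plane where $a$ cannot be meromorphic.

The meromorphic function $V(\phi(\tau))$ has a finite limit at $0$, so it is holomorphic there. So is $\phi$, because $V_\phi(\phi_i)\neq0$. Near $0$, the function $b=a^{1/m}$ satisfies

$$3m^2b'^2=\rho_{m0}+\tfrac12b^2\phi'^2+b^{2m+2}V,\qquad (b^{2m}\phi')'=-b^{4m}V_\phi .\tag{27}$$

Set

$$\zeta=e^{i\pi/(2m+2)},\qquad \tilde b(\theta)=\zeta^{-1}b(\zeta\theta),\qquad \tilde\phi(\theta)=\phi(\zeta\theta).$$

Since $\zeta^{2m+2}=-1$, these functions solve (27) with $V$ replaced by $-V$.

Their Taylor coefficients $b_j$ and $\phi_j$ are real. Indeed, $\phi_0=\phi_i$ and $b_1>0$ are real. For $j\ge1$, the two equations determine $b_{j+1}$ and $\phi_j$ from earlier coefficients. They do so with the nonzero factors $6m^2(j+1)b_1$ and $j(2m+j-1)b_1^{2m}$.

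Thus $\tilde a(\theta)=\zeta^{-m}a(\zeta\theta)$ is meromorphic and real on the real axis. Let $(0,\theta_*)$ be the maximal interval on which $0<\tilde a<\infty$. The quantity $\Pi=\tilde a^2\tilde\phi'$ starts at zero and obeys $\Pi'=\tilde a^4V_\phi>0$. Hence $\Pi$ is positive and increasing, and $\tilde\phi$ stays in $[\phi_i,\infty)$. By (12), $\tilde Y=\tilde\phi'^2$ is locally bounded on $(0,\theta_*)$, so the real solution persists throughout this interval.

Equation (14), with the sign of the potential reversed, gives

$$\tilde{\mathcal H}'\le-q\tilde{\mathcal H}^2-\tfrac12(1+\omega)\,\tilde a^2V(\phi_i).\tag{28}$$

Suppose $\theta_*=\infty$. Then $\tilde{\mathcal H}$ can never be negative, since (28) would make it diverge in finite time. So $\tilde a$ is nondecreasing. But then (28) bounds $\tilde{\mathcal H}'$ above by a negative constant for $\theta\ge1$, a contradiction.

Therefore $\theta_*$ is finite. As $\tilde{\mathcal H}$ decreases, $\tilde a$ stays bounded, so $\theta_*$ is a zero of $\tilde a$. Near it,

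$$\tilde Y=\frac{\Pi^2}{\tilde a^4}\ge\frac{c}{(\theta_*-\theta)^4},\qquad c>0 .$$

However, Eq. (12) gives $\tilde Y\le2(\tilde{\mathcal H}^2-\tilde{\mathcal H}')=O\big((\theta_*-\theta)^{-2}\big)$. This contradiction proves the theorem. ∎

We return to Theorem 2. For its two potentials,

$$\Big(\frac{V_\phi}{V}\Big)^2=\frac{n^2}{k}\,\sigma^{p-2}\qquad\text{or}\qquad\frac{\lambda^2}{k}\,\sigma^p .$$

In alternative (i), $\sigma$ tends to $0$ or $\infty$. A finite nonzero limit then requires the power law with $p=2$. The slope is constant in that case, and Lemma 3 gives exactly the scaling solutions of the theorem. It remains to exclude alternative (ii) for each potential.

### C. Power law potential

For $p\neq2$ the canonical potential is $V\propto\phi^\gamma$ on $\phi>0$, with $\gamma=2n/(2-p)$. For $p=2$ it is an exponential on the whole line.

*The case $\gamma>0$, or $p=2$.* Choose the sign of $\phi$ so that $V_\phi>0$. In alternative (ii), $\phi$ has a finite limit $\phi_i$ and $a^2\phi'\to0$. Equation (13) then gives $\phi'<0$. Hence $\phi_i$ exceeds all later values of $\phi$ and lies in the interior of the field range. Theorem 3 applies, so the background is not solvable.

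*The case $\gamma<0$.* Here the obstruction lies in the real future. The density $\rho_\phi$ does not increase, so $\phi$ stays away from $0$. Also $|d\phi/d\ln a|\le\sqrt6$. The solution therefore continues to $a=\infty$, and for large $a$,

$$3H^2\ge V\ge c\,(\ln a)^\gamma,\qquad c>0.\tag{29}$$

The final conformal time $\tau_\infty=\int_0^\infty da/(a^2H)$ is thus finite. By Lemma 2, $a$ has a pole there, of some order $\bar m$. Then $H$ behaves as $a^{-1+1/\bar m}$, and (29) forces $\bar m=1$.

Equations (10) and (12) now give $Y\le2(\mathcal H^2-\mathcal H')=O(1)$. So $\phi$ has a finite positive limit, and $a^2\phi'=O\big((\tau_\infty-\tau)^{-2}\big)$. But $V_\phi$ has a strictly negative limit. Integrating (13) makes $a^2\phi'$ grow as $(\tau_\infty-\tau)^{-3}$, a contradiction.

### D. Exponential potential

Let $V=V_0e^{-\lambda\sigma}$, and assume alternative (ii). The field is not constant, because $V_\phi\ne0$. The functions

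$$\sigma'=-\frac{V'}{\lambda V},\qquad G=\sigma^p=\frac{k\sigma'^2}{Y},\qquad \sigma=\frac{p\,\sigma'G}{G'}$$

are, in turn, meromorphic on $\mathbb C$. A pole of $\sigma$ would be an essential singularity of $V$. Thus $\sigma$ is a nonconstant entire function.

Let $T(r,f)$ be the Nevanlinna characteristic. Call a meromorphic function $f$ *moderate* if $T(r,f)=O(T(r,\sigma))$ as $r\to\infty$, outside a set of finite measure. We use two standard facts [21].

1. Moderate functions form a differential field. It contains every meromorphic function algebraic over it.
2. For nonconstant entire $\sigma$ and $\lambda\neq0$, one has $T(r,e^{-\lambda\sigma})/T(r,\sigma)\to\infty$.

Since $|G|=|\sigma|^p$, the function $G$ is moderate, and so is $Y$. Multiplying (13) by $\phi'/a^2$ gives $\frac12Y'+2\mathcal HY=\lambda\sigma'X$. Hence

$$X=\alpha+\beta\mathcal H,\qquad \alpha=\frac{Y'}{2\lambda\sigma'},\qquad \beta=\frac{2Y}{\lambda\sigma'}\not\equiv0,\tag{30}$$

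with $\alpha$ and $\beta$ moderate.

Substituting (30) into $X'=(2\mathcal H-\lambda\sigma')X$, and into Eq. (14), gives two equations,

$$\mathcal H'=2\mathcal H^2+L_1(\mathcal H),\qquad \mathcal H'=-q\mathcal H^2+L_2(\mathcal H).$$

Here $L_1$ and $L_2$ are polynomials of degree at most one with moderate coefficients. Their difference is

$$(2+q)\mathcal H^2+L_1(\mathcal H)-L_2(\mathcal H)=0 .$$

Since $2+q\neq0$, the function $\mathcal H$ is moderate. Then $X$ is moderate by (30), $Z$ by (11), and $a$ by $a^{2/m}=\rho_{m0}/Z$. Finally $V=X/a^2$ is moderate, which contradicts the second fact. This completes the proof of Theorem 2. ∎

## IV. Conclusion

We have classified the solvability by quadratures of gravitational waves in the pole dark energy models of Ref. [10].

For constant equations of state, the solvable backgrounds are the three families of Theorem 1, and Eqs. (6) and (19)–(21) give their waves. They include an accelerating pole model, with potential (24), whose waves are given at every wave number by Eq. (23). The parameters used in Ref. [10] lie outside the list, which explains why no formula of this kind was available there.

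For the full field equation with a power law or exponential potential, only the scaling solutions in dust or radiation are solvable. No accelerating big-bang solution with these potentials has a transfer function expressible by quadratures, for any pole order. Theorem 3 gives the same conclusion for thawing from any positive analytic potential with a nonvanishing slope along an unbounded uphill range.

These results concern linear waves without anisotropic stress. They leave open quadrature solutions at countably many special wave numbers. They also do not exclude convergent series, or special functions that depend on $\xi$, such as Bessel and Heun functions.

## References

[1] L. P. Grishchuk, Sov. Phys. JETP **40**, 409 (1975).

[2] E. M. Lifshitz, J. Phys. (USSR) **10**, 116 (1946).

[3] A. G. Riess et al., Astron. J. **116**, 1009 (1998); S. Perlmutter et al., Astrophys. J. **517**, 565 (1999).

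[4] T. Sasaki and H. Suzuki, *Exact solutions of primordial gravitational waves*, arXiv:1806.08052; T. Sasaki, doctoral thesis, Hokkaido University (2020).

[5] M. Bianchi, G. Dibitetto and J. F. Morales, *Gauge theory meets cosmology*, arXiv:2408.03243.

[6] T. Stachowiak, M. Szydłowski and A. J. Maciejewski, arXiv:gr-qc/0508119.

[7] Yu. A. Ageeva and M. A. Stepanov, arXiv:2612.00124.

[8] E. V. Linder, Phys. Rev. D **101**, 023506 (2020), arXiv:1911.01606.

[9] C.-J. Feng, X.-H. Zhai and X.-Z. Li, Chin. Phys. C **44**, 105103 (2020).

[10] H. Shababi, S. Maity, P. Rudra and U. Debnath, *The effects of the pole dark energy on gravitational waves*, arXiv:2405.00762.

[11] J. Drach, C. R. Acad. Sci. Paris **168**, 47 and 337 (1919).

[12] Yu. V. Brezhnev, arXiv:nlin/0505003 and arXiv:1011.1642.

[13] T. Combot, arXiv:1609.04348; J. J. Morales-Ruiz, S. L. Rueda and M.-A. Zurro, arXiv:1708.00431.

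[14] G. Darboux, C. R. Acad. Sci. Paris **94**, 1645 (1882).

[15] M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations* (Springer, 2003), Sec. 1.5; J. J. Kovacic, J. Symbolic Comput. **2**, 3 (1986).

[16] G. Segal and G. Wilson, Publ. Math. IHÉS **61**, 5 (1985).

[17] R. Weikard, Doc. Math. **4**, 109 (1999).

[18] J. J. Duistermaat and F. A. Grünbaum, Commun. Math. Phys. **103**, 177 (1986); F. Gesztesy, K. Unterkofler and R. Weikard, arXiv:nlin/0305057, proof of Theorem 2.11.

[19] V. Sahni and A. A. Starobinsky, Int. J. Mod. Phys. D **9**, 373 (2000); L. A. Ureña-López and T. Matos, Phys. Rev. D **62**, 081302 (2000).

[20] E. J. Copeland, A. R. Liddle and D. Wands, Phys. Rev. D **57**, 4686 (1998).

[21] W. K. Hayman, *Meromorphic Functions* (Clarendon Press, 1964), Chs. 1–3.
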